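# Determinizing a Random Automaton With One Added Transition Is Exponential on Average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a uniform random deterministic automaton with $n$ states on at least two letters, and add one random transition. Carayol, Duchon, Koechlin and Nicaud proved that the expected state complexity of the resulting language is super-polynomial, and asked whether the blow-up is exponential. We prove that the expectation is exponential: for large $n$ it lies between $1.004^n$ and $1.214^n$, even when there is only one final state. The same bounds hold for the reversal, the star and the concatenation of random deterministic automata. In particular, the subset construction and Brzozowski's algorithm have average running time $2^{\Theta(n)}$ on these inputs. The automata responsible for the blow-up are exponentially rare, and we bound their probability from both sides. All four averages remain exponential under the uniform distribution on regular languages of state complexity $n$.

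## 1. Introduction

The subset construction turns a non-deterministic automaton with $n$ states into a deterministic one with at most $2^n$ states [RS59], and this is optimal in the worst case [MF71, Moo71]. An exponential blow-up needs very little non-determinism. The language $\{a,b\}^*a\{a,b\}^{m-1}$ is recognized by an automaton with $m+1$ states and a single non-deterministic choice, yet its minimal automaton has $2^m$ states. The cause is a *shift register*: a chain of $m$ states along which both letters act in the same way.

Carayol, Duchon, Koechlin and Nicaud [CDKN25] studied the random version of this situation, where one random transition is added to a uniform deterministic automaton. They proved that, for each $d$, the minimal automaton has more than $n^d$ states with probability bounded away from zero. Its expected size is therefore super-polynomial. They left open whether super-polynomial can be replaced by exponential.

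We answer this question for both of their statements. The expected size is exponential, so the average case has the same order $2^{\Theta(n)}$ as the worst case. On the other hand, exponential size occurs only with exponentially small probability.

The method also applies to reversal, concatenation and star, the three basic operations whose worst-case state complexity is exponential [YZS94]. We show that each is exponential on average, whether the input is uniform among all automata, among accessible automata, or among minimal automata. This determines the order of the average complexity of Brzozowski's minimization algorithm [Brz62], which starts by determinizing the mirror of its input.

To obtain an exponential expectation, we need an event that forces $2^m$ states and has probability much larger than $2^{-m}$. The obvious candidates are too unlikely. Making $a$ and $b$ agree along a chain costs a factor $1/n$ per state. Making both letters permutations has probability about $e^{-2n}$, for a gain of at most $2^n$.

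We use instead two long words that act identically on most states. If $b$ has a cycle of length $M$, then $ab^{jM}$ and $ab^{(j+1)M}$ agree, for large $j$, on every state that they send to this cycle. A constant number of extra states can still tell these words apart. The resulting register of length $m$ has probability at least $\exp(-O(m^{4/3}n^{-1/3}+\log n))$. For $m=\mu n$ with $\mu$ small, this is far larger than $2^{-m}$.

**Related work.** The closest results are those of [CDKN25] and of De Felice and Nicaud [DN13, DN16], who proved that Brzozowski's algorithm is super-polynomial both generically and on average. They extended the average bound to automata with one final state, on at least three letters [DN14]. These works obtain many subsets from the least common multiple of cycle lengths. A one-letter mechanism of this kind cannot give more than $e^{O(\sqrt{n\log n})}$ subsets [Chr86]. Upper bounds on determinization for dense random automata are given in [BC26].

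The survey [GMRY15] notes how little is known about average state complexity. Nicaud [Nic99] treated unary automata, for which star and concatenation have bounded average state complexity. Bassino, Giambruno and Nicaud [BGN10] treated finite languages. To our knowledge, no exponential lower bound on the average was known in any of the models considered here.

We borrow three ideas. Schmutz [Sch11] showed that the mean period of a random mapping is governed by rare mappings with many cyclic points. Nicaud [Nic14] composed one letter with a high power of another to obtain a random mapping on the cyclic states, for the purpose of synchronization. Carayol and Nicaud [CN12] obtained uniform accessible automata as accessible parts of larger automata.

## 2. Definitions and notations

We write $[n]=\{1,\dots,n\}$ and $(n)_s=n(n-1)\cdots(n-s+1)$. Logarithms are natural unless a base is shown. An event holds *with high probability* if its probability tends to $1$.

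The alphabet $\Sigma=\{a,b,\dots\}$ has a fixed number $k\ge2$ of letters. An *automaton* $\mathcal A=(n,\delta,i_0,F)$ is deterministic and complete, with set of states $[n]$. We write $x\cdot w$ for $\delta(x,w)$. Two states are *equivalent* if the same words are accepted from them. The *residual* of a language $L$ by a word $w$ is $\{w':ww'\in L\}$. The *state complexity* $\mathrm{sc}(L)$ is the number of residuals of $L$, that is, the size of its minimal automaton.

In the *uniform model*, the transitions and the initial state are independent and uniform in $[n]$. The set $F$ is independent of them. We only assume that its law is invariant under permutations of $[n]$ and that, for some constant $\kappa$,
$$\mathbb P\big(F\cap[5]=\{1\}\big)\ge n^{-\kappa}.\tag{2.1}$$
This covers states that are independently final with probability $f_n$, whenever $\min(f_n,1-f_n)\ge n^{-O(1)}$. In particular it covers the model of [CDKN25]. It also covers a single uniformly chosen final state.

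Let $L$ be the language of a random automaton $\mathcal A$, and let $L'$ be an independent copy of $L$. Let $\mathcal A^+$ be $\mathcal A$ with an added transition $p\xrightarrow{a}q$, where $p$ and $q$ are independent uniform states, and let $L(\mathcal A^+)$ be its language. Throughout, $K$ denotes any one of the four languages
$$L(\mathcal A^+),\qquad L^R\ \text{(the reversal of $L$)},\qquad L'L,\qquad L^*.$$

For $x\in[0,1]$, define
$$h(x)=x+(1-x)\log(1-x)=\sum_{j\ge2}\frac{x^j}{j(j-1)},$$
so that $x^2/2\le h(x)\le x^2$. Since $h'(x)=-\log(1-x)$, comparing a sum with an integral gives, for an integer $s$ and a real $y$ with $1\le s\le y$,
$$e^{-y\,h(s/y)}\le\prod_{i=0}^{s-1}\Big(1-\frac iy\Big)\le e^{-y\,h((s-1)/y)}.\tag{2.2}$$

## 3. Main statements and proof outline

**Theorem 3.1.** *In the uniform model, for $n$ sufficiently large,*
$$1.004^n\ \le\ \mathbb E[\mathrm{sc}(K)]\ \le\ \Big(\frac2{\sqrt e}+o(1)\Big)^n\ \le\ 1.214^n .$$

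The next statement measures how rare the large values are.

**Theorem 3.2.** *In the uniform model, the following hold.*

1. *There is a constant $c$ such that, for $n$ sufficiently large and $2\le m\le n/10$,*
$$\mathbb P\big(\mathrm{sc}(K)\ge2^m\big)\ge n^{-c}\exp\big(-5\,m^{4/3}n^{-1/3}\big).$$
2. *For every fixed $\mu\in(0,1)$, we have $\mathbb P\big(\mathrm{sc}(K)\ge2^{\mu n}\big)\le e^{-h(\mu)n+o(n)}$.*

The exponential average is not an effect of counting the same language many times.

**Theorem 3.3.** *Let $\mathcal A$ be uniform among the minimal automata with $n$ states, so that $L$ is uniform among the languages of state complexity $n$. Then $\mathbb E[\mathrm{sc}(K)]\ge1.0001^n$ for $n$ sufficiently large. The same holds if $\mathcal A$ is uniform among the accessible automata with $n$ states.*

The lower bounds are proved in the following steps.

1. We require that $b$ has a cycle of odd length $M$ that attracts all but eleven states. This has probability at least $\exp(-O(M^2/n+\log n))$.
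2. For large $j$, the words $u=ab^{2jM}$ and $v=ab^{(2j+1)M}$ induce the same map on this cycle. We require that an orbit of this map makes $m$ steps without a repetition. This is a birthday problem, with probability at least $\exp(-O(m^2/M))$.
3. On the eleven remaining states we place a fixed *controller*, at a polynomial cost in probability. It distinguishes $u$ from $v$ by the parity of their number of $b$'s.
4. The orbit then acts as a shift register, which the controller writes and reads. This forces $\mathrm{sc}(K)\ge2^m$.
5. The two costs balance when $M$ has order $(m^2n)^{1/3}$.

Section 4 contains the deterministic part of this argument and Section 5 the probabilistic part. Section 6 proves the upper bounds, and Section 7 proves Theorem 3.3.

**Corollary 3.4.** *In each of the three models, the accessible subset construction applied to $\mathcal A^+$ and Brzozowski's algorithm applied to $\mathcal A$ have average running time $2^{\Theta(n)}$. In the uniform model, $\mathbb E[\mathrm{sc}(K)^\theta]=2^{\Theta(n)}$ for every fixed $\theta>0$.*

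*Proof.* Both algorithms always run in time $2^{O(n)}$. They build deterministic automata for $L(\mathcal A^+)$ and $L^R$ respectively, so Theorems 3.1 and 3.3 give the first claim. For the second, apply Theorem 3.2(1) with $m=\lfloor\mu n\rfloor$, where $\mu\le1/10$ is small enough that $\theta\mu\log2>5\mu^{4/3}$. ∎

## 4. Registers

The *controller* is the following partial automaton with eleven states and initial state $\iota$. The $a$-transition from $t_1$ is unspecified, and so are the transitions labeled by letters other than $a$ and $b$.

| | $\iota$ | $r$ | $e_0$ | $e_1$ | $t_0$ | $t_1$ | $s_0$ | $s_1$ | $d_0$ | $d_1$ | $z$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $a$ | $r$ | $e_0$ | $e_0$ | $e_0$ | $z$ | – | $z$ | $d_0$ | $e_1$ | $d_0$ | $z$ |
| $b$ | $z$ | $t_1$ | $e_1$ | $e_1$ | $t_1$ | $t_0$ | $s_1$ | $s_0$ | $d_1$ | $d_1$ | $z$ |

The pairs $t_0,t_1$ and $s_0,s_1$ test the parity of a run of $b$'s at the entrance and at the exit of the register. The states $d_0,d_1$ remember a success, and $z$ absorbs failures. New computations will be launched from $e_1$. Note that the controller is closed under $b$.

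**Definition 4.1.** Let $M$ be odd and $2\le m\le M/2$. An automaton *carries an $(M,m)$-register* if it contains

- a copy of the controller, with $\iota$ as initial state,
- a $b$-cycle $C$ of length $M$, and
- distinct states $x_2,\dots,x_m\in C$,

such that, with $x_1=t_1$, we have $x_m\cdot a=s_0$ and
$$x_i\cdot ab^{jM}=x_{i+1}\qquad\text{for $1\le i<m$ and all large $j$.}$$
The register is *marked* if $e_1$ is final and $\iota,r,e_0,z$ are not.

We record the effect of a register as a property of the language. Given distinct words $u,v\in ab^+$, called *blocks*, and $\beta,\gamma\in\{u,v\}^m$, define the *test word*
$$T(\beta,\gamma)=aabb\cdot\beta\,\gamma\,u^{m+1}\cdot aa .$$
We write $\beta_i$ and $\gamma_i$ for the $i$-th blocks of $\beta$ and $\gamma$.

**Definition 4.2.** A language $L$ *stores $m$ bits* if there are blocks $u,v$ such that:

- **(S1)** the words of $aa\{a,b\}^*b$ all belong to $L$ and all have the same residual;
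- **(S2)** for all $\beta,\gamma$, a suffix of $T(\beta,\gamma)$ belongs to $L$ if and only if it starts at the block $\beta_i$ for some $i$ with $\beta_i=\gamma_i=v$.

**Lemma 4.3.** *The language of an automaton that carries a marked $(M,m)$-register stores $m$ bits.*

*Proof.* Every word of $aa\{a,b\}^*b$ leads from $\iota$ to $e_1$, which gives (S1).

Take $u=ab^{2jM}$ and $v=ab^{(2j+1)M}$ with $j$ large. Both words send $x_i$ to $x_{i+1}$ for $i<m$. As $M$ is odd,
$$\iota\cdot u=t_0,\qquad\iota\cdot v=x_1,\qquad x_m\cdot u=s_0,\qquad x_m\cdot v=s_1 .$$

We read each suffix of a test word from $\iota$, starting with those that do not begin at a block. A suffix beginning with $b$ leads to $z$. So does the suffix that starts at the second letter, since it begins with $abba$. The whole word and the suffix $aa$ lead to $e_0$. The suffix $a$ leads to $r$, and the empty suffix to $\iota$. All of these are rejected.

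Now let $w_1,\dots,w_{3m+1}$ be the blocks of the test word, and consider the suffix starting at $w_i$. If $w_i=u$, we reach $t_0$, and the next letter leads to $z$.

If $w_i=v$, then $i\le2m$. We are in $x_1$ after $w_i$ and in $x_m$ after $w_{i+m-1}$. If $w_{i+m}=u$, we go on to $s_0$ and then to $z$. If $w_{i+m}=v$, we go on to $s_1$, and the block $w_{i+m+1}$ leads to $d_1$. The later blocks fix $d_1$, and the final $aa$ leads to $e_1$.

So this suffix is accepted exactly when $w_i=w_{i+m}=v$. This means that $i\le m$ and $\beta_i=\gamma_i=v$. ∎

**Lemma 4.4.** *Suppose that the language $L$ of $\mathcal A$ stores $m$ bits.*

1. *We have $\mathrm{sc}(L^R)\ge2^m$ and $\mathrm{sc}(L^*)\ge2^m$.*
2. *If $L'\supseteq aa\{a,b\}^*b$, then $\mathrm{sc}(L'L)\ge2^m$.*
3. *If every word of $aa\{a,b\}^*b$ leads from $i_0$ to $p$, and $q=i_0\cdot a$, then $\mathrm{sc}(L(\mathcal A^+))\ge2^m$.*

*Proof.* First let $K$ be $L^*$, $L'L$ or $L(\mathcal A^+)$. Every non-empty word of $K$ has a suffix in $L$. For $\mathcal A^+$, cut an accepting path just before its last use of the added transition, or take the whole word if that transition is not used. Conversely, $xy\in K$ whenever $x\in aa\{a,b\}^*b$ and $y\in L\cap a\Sigma^*$. By (S2),
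$$T(\beta,\gamma)\in K\iff\beta_i=\gamma_i=v\ \text{ for some }i.\tag{4.1}$$
Choosing $\gamma$ with a single block $v$ tests any one block of $\beta$. Hence the $2^m$ words $aabb\,\beta$ have distinct residuals.

For the reversal, let $y_\gamma=\gamma u^{m+1}aa$. The word $vu^{m-i}y_\gamma$ is the suffix of $T(u^{i-1}vu^{m-i},\gamma)$ that starts at the $i$-th block. It lies in $L$ if and only if $\gamma_i=v$. So the reversals of the $2^m$ words $y_\gamma$ have distinct residuals in $L^R$. ∎

**Remark 4.5.** The complement of the relation in (4.1) is disjointness of subsets of $[m]$. Its matrix is a tensor power of an invertible $2\times2$ matrix, and the pairs of complementary subsets form a fooling set. By the rank and fooling set bounds [Sch78, Bir92], an unambiguous automaton for $K$ has at least $2^m-1$ states, and a non-deterministic automaton for the complement of $K$ has at least $2^m$ states. So for the three languages other than $L^R$, disambiguation and complementation are also exponential on average.

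## 5. The probability of a register

### 5.1. Two estimates

Call a mapping $b$ of $[n']$ to itself *$M$-cyclic* if it has exactly one cycle $C$, and this cycle has length $M$. By Cayley's formula for rooted forests, a given cycle of length $M$ extends to an $M$-cyclic mapping in $M(n')^{n'-M-1}$ ways. Hence there are $(n')_M\,(n')^{n'-M-1}$ such mappings.

The *phase* of a state $x$ is the state $x\cdot b^{jM}\in C$, for large $j$. Let $\pi(c)$ be the proportion of states with phase $c$, and put $Q=\sum_{c\in C}\pi(c)^2$.

**Lemma 5.1.** *For a uniform $M$-cyclic mapping, $\mathbb E[Q]\le2/(M+1)$.*

*Proof.* The quantity $\mathbb E[Q]$ is the probability that two independent uniform states $x$ and $y$ have the same phase. Condition on $x$ and on the action of $b$ on the orbit $U$ of $x$. This orbit contains $C$, and we write $|U|=M+j$. The transitions from outside $U$ then form a uniform forest rooted in $U$.

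Let $t\ge0$ be the first time at which $y\cdot b^t\in U$. Permuting the roots of the forest shows that, given $t$, the state $y\cdot b^t$ is uniform in $U$. Moreover, $x$ and $y$ have the same phase if and only if $x\cdot b^t$ and $y\cdot b^t$ do.

The $j$ states of $U\setminus C$ have consecutive phases along $C$. So at most $1+i$ states of $U$ have any given phase, where $i=\lceil j/M\rceil$. If $j=0$, the conditional probability is $1/M\le2/(M+1)$. Otherwise $M+j\ge iM+1$, and the conditional probability is at most
$$\frac{1+i}{iM+1}\le\frac2{M+1}.\qquad∎$$

The next lemma is a weighted form of an inequality of Moon and Moser [MM62]. We include its short proof.

**Lemma 5.2.** *Let $X_1,\dots,X_m$ be independent with law $\pi$, and let $Q=\sum_c\pi(c)^2$. They are pairwise distinct with probability at least*
$$\phi_m(Q):=\prod_{i=1}^{m-1}\max(0,1-iQ).$$
*The function $\phi_m$ is non-increasing and convex.*

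*Proof.* Let $D_i$ be the event that $X_1,\dots,X_i$ are distinct. By symmetry,
$$\mathbb P(D_{i+1})=\mathbb P(D_i)-i\,\mathbb E\big[\pi(X_1)\mathbf 1_{D_i}\big].$$
The probability $\mathbb P(D_i\mid X_1=c)$ is $(i-1)!$ times the elementary symmetric polynomial of degree $i-1$ in the weights $\pi(c')$ with $c'\ne c$. It is therefore non-increasing as a function of $\pi(c)$. Chebyshev's correlation inequality gives $\mathbb E[\pi(X_1)\mathbf 1_{D_i}]\le Q\,\mathbb P(D_i)$, and the bound follows by induction.

Finally, a product of non-negative, non-increasing, convex functions has the same three properties. ∎

### 5.2. The main estimate

**Proposition 5.3.** *Let $M\le n/2$ be odd and $2\le m\le M/2$. In the uniform model, $\mathcal A$ carries an $(M,m)$-register with probability at least*
$$\rho(n,M,m):=\exp\Big(-n\,h\Big(\frac Mn\Big)-\frac M2\,h\Big(\frac{2m}M\Big)-O(\log n)\Big),$$
*where the error term is uniform in $M$ and $m$.*

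*Proof.* Let $n'=n-11$. We first require that the last eleven states form the controller, in a fixed order and with $\iota$ initial. This has probability $n^{-22}$.

Next we require that $b$ maps $[n']$ to itself and is $M$-cyclic there. By (2.2), this has probability
$$\frac{(n')_M\,(n')^{n'-M-1}}{n^{n'}}\ \ge\ \frac{e^{-11}}n\,e^{-n'h(M/n')}\ =\ e^{-n\,h(M/n)-O(\log n)}.$$

Condition on $b$, and put $x_1=t_1$. For $i=1,\dots,m-1$, reveal $x_i\cdot a$, require it to lie in $[n']$, and let $x_{i+1}$ be its phase. As long as $x_1,\dots,x_i$ are distinct, the transition $x_i\cdot a$ has not been revealed before. Given that it ends in $[n']$, the state $x_{i+1}$ therefore has law $\pi$, independently of the past.

By Lemma 5.2, we obtain distinct states $x_2,\dots,x_m$ with probability at least $(n'/n)^{m}\phi_m(Q)\ge e^{-11}\phi_m(Q)$. The transition $x_m\cdot a$ is then still unrevealed, and it ends in $s_0$ with probability $1/n$.

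It remains to average over $b$. Jensen's inequality, Lemma 5.1 and (2.2) give
$$\mathbb E[\phi_m(Q)]\ \ge\ \phi_m(2/M)\ \ge\ e^{-\frac M2h(2m/M)}.\qquad∎$$

**Remark 5.4.** The bound still holds if we also require the action of $b$ on $[n']$ to lie in a set $G$ that contains a proportion at least $1-1/n$ of the $M$-cyclic mappings. Indeed, $\mathbb E[Q\mid G]\le\frac2{M+1}\cdot\frac n{n-1}\le\frac2M$. We use this in Section 7.

### 5.3. Proof of the lower bounds in the uniform model

Suppose that $\mathcal A$ carries a register. By (2.1), the register is marked with probability at least $n^{-\kappa}$. We have $(p,q)=(e_1,r)$ with probability $n^{-2}$. The inclusion $L'\supseteq aa\{a,b\}^*b$ holds with probability at least $n^{-O(1)}$, since it can be forced by six transitions and one final state. These three events are independent. Lemmas 4.3 and 4.4 now give
$$\mathbb P\big(\mathrm{sc}(K)\ge2^m\big)\ge n^{-O(1)}\rho(n,M,m).\tag{5.1}$$

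For Theorem 3.2(1), let $M$ be the least odd integer that is at least $2(m^2n)^{1/3}$. Then $2m\le M\le n/2$ for large $n$. Since $h(x)\le x^2$,
$$n\,h\Big(\frac Mn\Big)+\frac M2\,h\Big(\frac{2m}M\Big)\le\frac{M^2}n+\frac{2m^2}M\le5\,m^{4/3}n^{-1/3}+O(1).$$

For Theorem 3.1, take $M\sim n/11$ odd and $m=\lfloor M/4\rfloor$. Multiplying (5.1) by $2^m$ gives
$$\liminf_{n\to\infty}\frac{\log\mathbb E[\mathrm{sc}(K)]}n\ \ge\ \frac1{11}\Big(\frac{\log2}4-\frac{h(1/2)}2\Big)-h\Big(\frac1{11}\Big)\ >\ 0.0045\ >\ \log1.004.\qquad∎$$

## 6. Upper bounds

The *rank* of a word $w$ is the size of the set $[n]\cdot w$. Let $R_\ell$ be the largest rank of a word of length $\ell$.

**Lemma 6.1.** *For each $\ell$ there is a constant $c_\ell$ such that $\mathrm{sc}(K)\le c_\ell\,n\,2^{R_\ell}$.*

*Proof.* The usual deterministic automata for $L(\mathcal A^+)$, $L^*$ and $L'L$ keep track of a subset of $[n]$. For $L'L$ they also keep one state of the automaton of $L'$. At each step the subset is replaced by its image under the letter read, and one state $y$ may be added. Here $y=q$ for $\mathcal A^+$, and $y=i_0$ in the other two cases.

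After reading a word that ends with $w\in\Sigma^\ell$, the subset is therefore contained in
$$[n]\cdot w\ \cup\ \{y\cdot w':w'\text{ is a suffix of }w\}.$$
This set has at most $R_\ell+\ell+1$ elements. There are $k^\ell$ choices of $w$, and fewer than $k^\ell$ shorter words, so the bound follows.

For $L^R$, the state complexity is at most the number of sets $Y_w=\{x:x\cdot w\in F\}$. If $w=w'w''$ with $|w'|=\ell$, then $Y_w$ is determined by $w'$ and by $Y_{w''}\cap([n]\cdot w')$. The same bound follows. ∎

**Lemma 6.2.** *For every $\varepsilon>0$ there is an $\ell$ such that, for $n$ sufficiently large and all $0\le m\le n$,*
$$\mathbb P(R_\ell\ge m)\le e^{-n\,h(m/n)+\varepsilon n}.$$

*Proof.* Fix $w=w_1\cdots w_\ell$. Let $I_0=[n]$ and $I_t=I_{t-1}\cdot w_t$, and put $j=\lfloor n/\ell\rfloor$. The sizes $|I_t|$ are non-increasing. So if $w$ has rank at least $m$, then for some $t\in[\ell]$,
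$$|I_{t-1}|\ge m\qquad\text{and}\qquad|I_{t-1}\cdot w_t|\ge|I_{t-1}|-j.\tag{6.1}$$
The set $I_{t-1}$ depends on the action of $w_t$. We use the method of types to show that this dependence costs only a polynomial factor.

A *labeling* is a map $\lambda$ from $[n]$ to the subsets of $\{0,\dots,\ell\}$. Its *census* records how many states have each label. Its *profile* $\Phi_\lambda$ is the random array
$$\Phi_\lambda(\tau,c,y)=\big|\{x:\lambda(x)=\tau,\ x\cdot c=y\}\big|,$$
indexed by labels $\tau$, letters $c$ and states $y$. The rows of the transition table are independent and identically distributed, so the law of $\Phi_\lambda$ depends only on the census of $\lambda$.

From a profile $\Phi$, define a labeling $\Psi(\Phi)$ by
$$\Psi(\Phi)(y)=\{0\}\cup\{s\in[\ell]:\Phi(\tau,w_s,y)>0\text{ for some }\tau\ni s-1\}.$$
The *true* labeling $\lambda(y)=\{s:y\in I_s\}$ satisfies $\Psi(\Phi_\lambda)=\lambda$.

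Let $\mathcal E$ be the set of profiles in which the states whose label contains $t-1$ are at least $m$ in number, and lose at most $j$ elements under $w_t$. If (6.1) holds, the profile of the true labeling lies in $\mathcal E$.

Fix a census and a labeling $\lambda_0$ with this census. Summing over all labelings $\lambda$ with this census,
$$\sum_\lambda\mathbb P\big(\Phi_\lambda\in\mathcal E,\ \Psi(\Phi_\lambda)=\lambda\big)=\sum_\lambda\mathbb P\big(\Phi_{\lambda_0}\in\mathcal E,\ \Psi(\Phi_{\lambda_0})=\lambda\big)\le\mathbb P(\Phi_{\lambda_0}\in\mathcal E),$$
because the events in the middle sum are disjoint.

The last event concerns a fixed set of states. It implies that $m$ given states have at least $m-j$ distinct images under $w_t$. For $m>j$, its probability is therefore at most $\binom nj(n)_{m-j}/n^{m-j}$.

There are at most $(n+1)^{2^{\ell+1}}$ censuses. Summing over them, over $t$ and over $w$, and using (2.2), we get
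$$\mathbb P(R_\ell\ge m)\le\ell\,k^\ell\,(n+1)^{2^{\ell+1}}\binom nj\,e^{-n\,h((m-j-1)/n)}\qquad(m>j).$$
For $\ell$ large, $\binom nj\le e^{\varepsilon n/2}$, and the claim follows from the uniform continuity of $h$. For $m\le j$ the claim is trivial as soon as $h(1/\ell)\le\varepsilon$. ∎

*Proof of the upper bounds in Theorems 3.1 and 3.2.* By Lemma 6.1, $\mathrm{sc}(K)\ge2^{\mu n}$ implies $R_\ell\ge\mu n-O(\log n)$. Lemma 6.2 then gives Theorem 3.2(2), as $\varepsilon$ is arbitrary. The same two lemmas give
$$\limsup_{n\to\infty}\frac{\log\mathbb E[\mathrm{sc}(K)]}n\le\max_{0\le x\le1}\big(x\log2-h(x)\big)=\log2-\frac12.\qquad∎$$

## 7. Accessible and minimal automata

Accessible automata form an exponentially small proportion of all automata, and registers are exponentially rare. So Theorem 3.3 does not follow directly from Theorem 3.1. Likewise, the known results on minimality of random automata [BDS12, BK16] do not apply after conditioning on a register.

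Let $\mathfrak A_s$ be the set of accessible automata with $s$ states, up to isomorphism. Let $\mathbb P_N$ denote the uniform model with $N$ states, where $F$ is now a uniform subset of $[N]$. Accessible automata have no non-trivial automorphism. Hence, under $\mathbb P_N$, the accessible part is isomorphic to a given element of $\mathfrak A_s$ with probability
$$w_N(s)=(N-1)_{s-1}\,N^{-ks}\,2^{-s}.$$
In particular, $|\mathfrak A_s|\,w_N(s)\le1$.

**Proposition 7.1.** *Fix $\alpha\in(0,1/10]$. Let $M\sim\alpha n$ be odd and $2\le m\le M/2$. The number of languages of state complexity $n+5$ that store $m$ bits is at least*
$$|\mathfrak A_{n+5}|\,(2/3)^m\,\rho(n,M,m)\,e^{-o(n)}.$$

We keep these assumptions until Section 7.4. The plan is to place the register in a larger automaton whose accessible part has almost exactly $n$ states and is almost minimal, and then to correct the size.

### 7.1. Patterns

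The *pattern* of a register is the partial automaton, taken up to isomorphism, that consists of

- the controller,
- the $a$-transitions from $x_1,\dots,x_m$, and
- the $b$-transitions on the $b$-orbits of $x_1\cdot a,\dots,x_{m-1}\cdot a$.

A pattern is closed under $b$ and contains $C$, and all its states are accessible within it. If it has $V$ states, then it has $E=V+m+10$ transitions. For given $M$ and $m$, an automaton contains at most one pattern, because the register is found by following transitions from the initial state.

The probability of containing a given pattern $\Pi$ is
$$\mathbb P_N(\Pi)=(N-1)_{V-1}N^{-E}=N^{-m-11}\prod_{i=1}^{V-1}\Big(1-\frac iN\Big).$$
Consequently, if $V\le n$,
$$\mathbb P_N(\Pi)\ge(2/3)^{m+11}\,\mathbb P_n(\Pi)\qquad\text{for }n\le N\le3n/2.\tag{7.1}$$
Given the copy of $\Pi$, the other transitions are independent and uniform. We call them *free*.

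Put $\ell=\lceil6\log_2n\rceil$ and
$$B(y)=\{x:x\cdot b^i=y\text{ for some }0\le i\le\ell\}.$$
A pattern is *tame* if $|B(y)|\le n^{0.02}$ for each of its states $y$, where $B(y)$ is computed within the pattern.

**Lemma 7.2.** *Let $n/2\le N\le2n$ and $\eta\ge0.01$. Suppose that $b$ is fixed on a set $U\subseteq[N]$, maps $U$ into itself, and is independent and uniform on the other states. If $|B(y)\cap U|\le n^\eta$ for all $y$, then with probability $1-O(n^{-3})$ we have $|B(y)|\le n^{\eta+0.01}$ for all $y$.*

*Proof.* Fix $y$, and let $Y_0=(B(y)\cap U)\cup\{y\}$. This set is not random, and it has at most $n^\eta$ elements. Let $Y_{i+1}$ be the set of states outside $U\cup Y_0\cup\dots\cup Y_i$ that $b$ maps into $Y_i$. Then $B(y)\subseteq Y_0\cup\dots\cup Y_\ell$.

Given $Y_0,\dots,Y_i$, the images of the remaining states are independent and uniform outside $Y_0\cup\dots\cup Y_{i-1}$. So $|Y_{i+1}|$ is binomial with mean at most $|Y_i|$. By Chernoff's bound, $|Y_i|\le(1+1/\ell)^in^\eta$ for all $i\le\ell$, except with probability at most $\ell\exp(-n^\eta/(3\ell^2))$. In that case $|B(y)|\le3(\ell+1)n^\eta$. A union bound over $y$ concludes. ∎

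Apply this lemma on $[n-11]$, with $U=C$ a fixed cycle of length $M$ and $\eta=0.01$. The mapping is $M$-cyclic with probability $M/(n-11)\ge1/n$. So all but a proportion $O(n^{-2})$ of the $M$-cyclic mappings satisfy $|B(y)|\le n^{0.02}$ for all $y$. By Remark 5.4,
$$\sum_{\Pi\text{ tame}}\mathbb P_n(\Pi)\ge\rho(n,M,m).\tag{7.2}$$

### 7.2. The size of the accessible part

**Lemma 7.3.** *For each $V\le n$ there is an integer $N\in[n,3n/2]$ with the following property. Under $\mathbb P_N$, conditioned on containing a given pattern with $V$ states, the number $Z$ of accessible states satisfies $n-n^{3/4}\le Z\le n$ with high probability, uniformly in the pattern.*

*Proof.* We reveal one at a time the free transitions leaving the states discovered so far, starting from the states of the pattern. Their targets are the first terms of an infinite sequence of independent uniform states. Let $D_j$ be the number of distinct states among those of the pattern and the first $j$ terms. Then
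$$\mathbb E[D_j]=N-(N-V)(1-1/N)^j.$$
The number of pending transitions after $j$ steps is $kD_j-E-j$. It starts at $kV-E\ge M/2$ and decreases by at most one per step. At the first $j$ where it vanishes, $Z=D_j=(E+j)/k$.

Put $J=kn-E$, and let $g(N)$ be the value of $\mathbb E[D_J]$. The formula above shows that $g(N+1)\le g(N)+1$. Since $1-V/N\le(1-1/N)^V$ and $V+J=kn-m-10\ge1.9\,n$, we also have
$$g(N)\ge N\big(1-e^{-1.9\,n/N}\big).$$
This exceeds $n$ for $N=\lfloor3n/2\rfloor$ and $n$ large.

Let $N$ be the largest integer in $[n,3n/2]$ with $g(N)\le n-n^{2/3}$, or let $N=n$ if there is none. In both cases $g(N)\ge n-n^{2/3}-1$.

By the bounded differences inequality, with high probability $|D_j-\mathbb E[D_j]|\le n^{2/3}$ for all $j\le J$. Assume that this holds. Then $D_J\le n$, either by the choice of $N$ or because $N=n$. Thus $kD_J-E-J\le0$, the exploration stops by time $J$, and $Z\le n$.

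The function $j\mapsto k\,\mathbb E[D_j]-E-j$ is concave. It is at least $M/2$ at $0$ and at least $-k(n^{2/3}+1)$ at $J$. As $J\le kn$ and $M\sim\alpha n$, it exceeds $kn^{2/3}$ on $[0,J]$ unless $J-j=O(n^{2/3})$. So the exploration stops at time $J-O(n^{2/3})$, and $Z=n-O(n^{2/3})$. ∎

### 7.3. Few equivalent states

Call a state *redundant* if it is equivalent to another state.

**Lemma 7.4.** *Let $n\le N\le3n/2$. Under $\mathbb P_N$, conditioned on containing a given tame pattern and on its register being marked, with high probability at most $n^{1/5}$ transitions end in a redundant state. This holds uniformly in the pattern.*

*Proof.* By Lemma 7.2, with high probability $|B(y)|\le n^{0.03}$ for all $y$. The pattern has a bounded number of $a$-transitions ending in any one state, since $x_1\cdot a,\dots,x_{m-1}\cdot a$ are distinct. With high probability, at most $\log n$ free transitions with a given label end in any one state. So we may assume that all in-degrees are at most $2n^{0.03}$.

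Let $S$ be the set of states whose $b$-orbit has fewer than $\ell$ states. It contains the controller. The expected number of states outside the pattern that lie on a $b$-cycle shorter than $\ell$ is at most $\ell$. Inside the pattern, such states belong to the controller. Every state of $S$ lies in $B(y)$ for some $y$ on such a cycle. Hence $|S|\le n^{0.04}$ with high probability.

Now fix all the transitions, and consider states $x\notin S$ and $y$ with $x\cdot b^\ell\ne y\cdot b^\ell$. The edges $\{x\cdot b^i,y\cdot b^i\}$ for $0\le i<\ell$ form a loopless graph with at least $\ell$ vertices and no isolated vertex. If $x$ and $y$ are equivalent, membership in $F$ is constant on each component of this graph. There are at most half as many components as vertices, and the marking fixes only five states. So this has probability at most $2^{5-\ell/2}=O(n^{-3})$. By a union bound, with high probability,
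$$x\notin S\text{ and }x\text{ is equivalent to }y\quad\Longrightarrow\quad x\cdot b^\ell=y\cdot b^\ell.$$

A redundant state $x$ then satisfies $x\in S$, or $x\cdot a\in S$, or else $x\notin S$ and there is $y\neq x$ with
$$x\cdot b^\ell=y\cdot b^\ell\qquad\text{and}\qquad x\cdot ab^\ell=y\cdot ab^\ell.\tag{7.3}$$
The first two cases account for $O(n^{0.07})$ states.

For the third case, condition only on the pattern and on $b$. At most $Nn^{0.03}$ pairs $(x,y)$ with $x\notin S$ and $y\ne x$ satisfy the first equality in (7.3). For each of them, the $a$-transition from $x$ or from $y$ is free. Otherwise $x$ would lie on $C$ and $y$ would lie on $C$ or in the controller, which contradicts that equality. So the second equality has probability at most $n^{0.03}/N$, and the expected number of pairs satisfying (7.3) is at most $n^{0.06}$.

Hence, with high probability, there are at most $n^{0.1}$ redundant states. The bound on in-degrees concludes the proof. ∎

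### 7.4. Finalizing the proof of Theorem 3.3

*Proof of Proposition 7.1.* By (7.2), there is a value $V$ for which the tame patterns with $V$ states have total $\mathbb P_n$-probability at least $\rho(n,M,m)/n$. Choose $N$ as in Lemma 7.3. Call an accessible automaton *good* if

- it carries a marked $(M,m)$-register,
- it has between $n-n^{3/4}$ and $n$ states, and
- at most $n^{1/5}$ of its transitions end in a redundant state.

By (7.1) and Lemmas 7.3 and 7.4, the accessible part is good with $\mathbb P_N$-probability at least
$$\rho':=n^{-O(1)}(2/3)^m\rho(n,M,m).$$

*Counting good automata.* For $s\le n$ we have $w_N(s)\le e^{5k}w_{N+5}(s)$. For $s<n+5$ we have $w_{N+5}(s)\le n^{O(1)}w_{N+5}(s+1)$. Hence, for $n-n^{3/4}\le s\le n$,
$$w_N(s)\le e^{o(n)}\,w_{N+5}(n+5)\le\frac{e^{o(n)}}{|\mathfrak A_{n+5}|}.$$
So there are at least $\rho'\,|\mathfrak A_{n+5}|\,e^{-o(n)}$ good automata.

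*Counting their languages.* A good automaton has at most $n^{1/5}+1$ redundant states, since each of them is initial or is the target of a transition. It is determined by its minimal automaton together with the classes of its redundant states, its initial state, and the targets of the transitions that end in redundant states. So each language is recognized by at most $n^{O(n^{1/5})}=e^{o(n)}$ good automata.

*Correcting the size.* Let $L$ be the language of a good automaton, and let $s\le n$ be its state complexity. In the minimal automaton of $L$, write $\iota,r,z$ for the classes of these three states. Put $j=n+5-s\ge5$, and add new states $c_1,\dots,c_j$ with
$$c_1\cdot a=\iota,\qquad c_i\cdot a=c_{i-1}\ \ (1<i<j),\qquad c_j\cdot a=r,\qquad c_j\cdot b=c_{j-1}.$$
There are $2s$ ways to choose an old state as $c_1\cdot b$ and to decide whether $c_1$ is final. Each old state matches only one of these choices, so we can make $c_1$ inequivalent to all old states. Send the remaining new transitions to $z$, make $c_2,\dots,c_j$ non-final, and make $c_j$ the initial state.

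The new automaton is accessible. It is also minimal, by induction on $i$: the state $c_i$ has a transition to $c_{i-1}$, whereas no old state and none of $c_1,\dots,c_{i-1}$ has one. Its language $\tilde L$ therefore has state complexity $n+5$.

The languages $\tilde L$ and $L$ agree on $a\Sigma^*$ and on the empty word. The language $L$ contains no word of $b\{a,b\}^*$. The words of this form in $\tilde L$ all begin with $baaa$, which is not a factor of any test word. Since $L$ stores $m$ bits by Lemma 4.3, so does $\tilde L$.

Finally, $L$ is the residual of $\tilde L$ by $ba^{j-1}$. So each $\tilde L$ arises from at most $n$ languages $L$, and the proposition follows. ∎

*Proof of Theorem 3.3.* Minimal automata are accessible. In both models, Proposition 7.1 thus shows that $\mathcal A$ is minimal and stores $m$ bits with probability at least
$$(2/3)^m\exp\Big(-n\,h(\alpha)-\frac M2h\Big(\frac{2m}M\Big)-o(n)\Big).$$

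When $\mathcal A$ is minimal, (S1) implies that all the words of $aa\{a,b\}^*b$ lead to one state. The condition of Lemma 4.4(3) on $p$ and $q$ then holds with probability $n^{-2}$. For the concatenation, apply the same bound to $L'$ with $\alpha=1/1000$ and $m=2$. It shows that $L'\supseteq aa\{a,b\}^*b$ with probability at least $e^{-10^{-6}n}$ for large $n$.

Now take $\alpha=1/50$ and $m=\lfloor M/8\rfloor$ for $\mathcal A$. Lemma 4.4 gives
$$\liminf_{n\to\infty}\frac{\log\mathbb E[\mathrm{sc}(K)]}n\ \ge\ \frac1{50}\Big(\frac18\log\frac43-\frac{h(1/4)}2\Big)-h\Big(\frac1{50}\Big)-10^{-6}\ >\ 0.00017\ >\ \log1.0001.\qquad∎$$

## 8. Conclusion and discussion

On two or more letters, determinization with one added transition, reversal, concatenation and star all have average state complexity $2^{\Theta(n)}$. The lower bounds come from exponentially rare automata, so they say nothing about the running time on a typical input. On typical inputs, our results only give $\mathrm{sc}(K)=2^{o(n)}$ with high probability in the uniform model. Similarly, our treatment of a single final state concerns the expectation, and not the constant-probability statement proposed in [CDKN25].

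We have not determined the exponential growth rate, nor shown that $\mathbb E[\mathrm{sc}(K)]^{1/n}$ converges. The constant $1.004$ is not optimized. The constant $2/\sqrt e$ is the limit of the method of Section 6, because the rank of $b^\ell$ is at least the number of cyclic states of $b$. That method charges for the long cycle, but not for writing on it.

The same gap appears in Theorem 3.2. For small $\mu$, the quantity $-\frac1n\log\mathbb P(\mathrm{sc}(K)\ge2^{\mu n})$ lies asymptotically between $\mu^2/2$ and $5\mu^{4/3}$. We conjecture that $4/3$ is the correct exponent.

## References

[BC26] I. Baburin and R. Cotterell. Towards a parametrized complexity of determinization. arXiv:2611.10911, 2026.

[BDS12] F. Bassino, J. David and A. Sportiello. Asymptotic enumeration of minimal automata. *STACS 2012*, 88–99.

[BGN10] F. Bassino, L. Giambruno and C. Nicaud. The average state complexity of rational operations on finite languages. *Int. J. Found. Comput. Sci.* 21(4):495–516, 2010.

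[Bir92] J.-C. Birget. Intersection and union of regular languages and state complexity. *Inform. Process. Lett.* 43, 1992.

[BK16] D. Berend and A. Kontorovich. The state complexity of random DFAs. *Theoret. Comput. Sci.* 652, 2016. arXiv:1307.0720.

[Brz62] J. A. Brzozowski. Canonical regular expressions and minimal state graphs for definite events. *Mathematical Theory of Automata*, 529–561, 1962.

[CDKN25] A. Carayol, P. Duchon, F. Koechlin and C. Nicaud. Random deterministic automata with one added transition. *Log. Methods Comput. Sci.* 21(1):11:1–11:33, 2025. arXiv:2402.06591.

[Chr86] M. Chrobak. Finite automata and unary languages. *Theoret. Comput. Sci.* 47, 1986.

[CN12] A. Carayol and C. Nicaud. Distribution of the number of accessible states in a random deterministic automaton. *STACS 2012*, 194–205.

[DN13] S. De Felice and C. Nicaud. Brzozowski algorithm is generically super-polynomial for deterministic automata. *DLT 2013*.

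[DN14] S. De Felice and C. Nicaud. On the average complexity of Brzozowski's algorithm for deterministic automata with a small number of final states. *DLT 2014*.

[DN16] S. De Felice and C. Nicaud. Average case analysis of Brzozowski's algorithm. *Int. J. Found. Comput. Sci.* 27(2), 2016.

[GMRY15] Y. Gao, N. Moreira, R. Reis and S. Yu. A survey on operational state complexity. arXiv:1509.03254, 2015.

[MF71] A. R. Meyer and M. J. Fischer. Economy of description by automata, grammars, and formal systems. *SWAT 1971*.

[MM62] J. W. Moon and L. Moser. On a problem of Turán. *Magyar Tud. Akad. Mat. Kutató Int. Közl.* 7, 1962.

[Moo71] F. R. Moore. On the bounds for state-set size in the proofs of equivalence between deterministic, nondeterministic, and two-way finite automata. *IEEE Trans. Comput.* C-20, 1971.

[Nic99] C. Nicaud. Average state complexity of operations on unary automata. *MFCS 1999*, LNCS 1672.

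[Nic14] C. Nicaud. Fast synchronization of random automata. arXiv:1404.6962, 2014.

[RS59] M. O. Rabin and D. Scott. Finite automata and their decision problems. *IBM J. Res. Develop.* 3, 1959.

[Sch78] E. M. Schmidt. *Succinctness of Descriptions of Context-Free, Regular, and Finite Languages*. PhD thesis, Cornell University, 1978.

[Sch11] E. Schmutz. Period lengths for iterated functions. *Combin. Probab. Comput.* 20, 2011. arXiv:0711.0312.

[YZS94] S. Yu, Q. Zhuang and K. Salomaa. The state complexities of some basic operations on regular languages. *Theoret. Comput. Sci.* 125, 1994.
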